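\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\la}{\lambda}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\pb}{\mathbf{p}}
\newcommand{\qb}{\mathbf{q}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eop}{\hfill$\Box$\medskip}

\begin{document}

\title{An Elementary Proof of the $\Theta$-Function Formula\\
for the $\tau$-Function of the Schlesinger Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the formula of Kitaev and Korotkin for the
$\tau$-function of the $2\times2$ Schlesinger system with anti-diagonal monodromy, in
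arbitrary genus. The inverse monodromy problem is solved by a matrix built from one theta
function, its directional derivative, and an Abelian integral with a pole at a branch
point. The Hamiltonian attached to that point is read off from the first terms of the
Laurent series of this matrix. The proof does not use the prime form, Fay's identities,
the Riemann vanishing theorem or the Thomae formula.
\end{abstract}

\section{Introduction}

Let $\la_1,\dots,\la_{2g+2}\in\C$ be distinct points, let
$X=\mathbb{CP}^1\setminus\{\la_1,\dots,\la_{2g+2}\}$, and let
\begin{equation}\label{M}
M_k=\begin{pmatrix}0&m_k\\-m_k^{-1}&0\end{pmatrix},\qquad M_{2g+2}\cdots M_1=I .
\end{equation}
We consider the following Riemann--Hilbert problem: find a holomorphic
${\rm SL}(2,\C)$-valued function $\Psi$ on the universal covering of $X$ such that

\smallskip\noindent
1) $\Psi(\infty)=I$;\\
2) continuation around $\la_k$ takes $\Psi$ to $\Psi M_k$;\\
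3) $\Psi=O(|\la-\la_k|^{-1/4})$ as $\la\to\la_k$.
\smallskip

When the points $\la_k$ move and the matrices $M_k$ stay fixed, the residues $A_j$ of
$\Psi_\la\Psi^{-1}$ have eigenvalues $\pm\frac14$ and obey the Schlesinger equations
\cite{S},
\begin{equation}\label{sch}
\partial_kA_j=\frac{[A_k,A_j]}{\la_k-\la_j}\quad(k\ne j),\qquad
\partial_jA_j=-\sum_{k\ne j}\frac{[A_j,A_k]}{\la_j-\la_k},
\end{equation}
where $\partial_j=\partial/\partial\la_j$. The $\tau$-function \cite{JMU} is defined, up
to a constant factor, by
\begin{equation}\label{H}
\partial_j\ln\tau=H_j,\qquad H_j=\sum_{k\ne j}\frac{\tr A_jA_k}{\la_j-\la_k}.
\end{equation}

The problem 1)--3) was solved in theta functions by A.~Kitaev and D.~Korotkin \cite{KK}
and by P.~Deift, A.~Its, A.~Kapaev and X.~Zhou \cite{DIKZ}. The main theorem of \cite{KK}
(Theorem~4.1 there) states that
\begin{equation}\label{tau}
\tau=\Theta[\pb,\qb](0|\B)\,(\det\cA)^{-1/2}\prod_{j<k}(\la_j-\la_k)^{-1/8}.
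\end{equation}
Here $\pb,\qb\in\C^g$ parametrize the numbers $m_k$, while $\cA$ and $\B$ are the matrix
of $a$-periods and the normalized matrix of $b$-periods of the curve
$w^2=\prod_k(\la-\la_k)$.

The proof in \cite{KK} rests on three substantial results: Riemann's description of the
zeros of odd theta functions, Fay's expression for the Bergman projective connection of a
hyperelliptic curve \cite{Fay}, and the Thomae formula \cite{T}. Korotkin later gave a
simplified proof \cite[Section~3]{K1}, which uses the prime form, Fay's trisecant identity
and again the Thomae formula. The extensions to quasi-permutation monodromy
\cite{K2,EG}, reviewed in \cite{K3}, are based on the Szeg\H{o} kernel and Fay's
identities.

In this paper we prove (\ref{tau}), including the construction of $\Psi$, using only
the Riemann bilinear relations, the argument principle and Liouville's theorem. Write
$\theta=\Theta[\pb,\qb]$. For each $j$ we build $\Psi$ from the values, on the two sheets
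of the curve, of the functions
\begin{equation}\label{pair}
\theta(u)\qquad\text{and}\qquad\zeta\,\theta(u)-(D\theta)(u).
\end{equation}
Here $u$ is the Abel map based at $\la_j$, $D$ is the derivative along its tangent vector
at $\la_j$, and $\zeta=x^{-1}+\kappa x+\dots$, with $x=\sqrt{\la-\la_j}$, is the
normalized integral of the second kind. Multiplying out two Laurent series gives
\[
4H_j=\frac{D^2\theta(0)}{\theta(0)}-\kappa .
\]
The same integral $\zeta$ appears when the holomorphic differentials are differentiated
in $\la_j$, and this shows that both terms on the right are logarithmic derivatives.

Section~2 contains the standard facts about the Schlesinger equations that we need. The
Riemann--Hilbert problem is solved in Section~3, and (\ref{tau}) is proved in Section~4.
The Appendix, which is not part of the proof, matches our $\Psi$ with the formulas of
\cite{KK}.

Several ingredients come from earlier work. From \cite{KK} we take the ansatz
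$\Phi/\sqrt{\det\Phi}$, the count of the zeros of $\det\Phi$, and the idea of using the
uniqueness of $\Psi$ to choose a convenient $\Phi$. The functions (\ref{pair}) are the
value and the $\xi$-derivative at $\xi=0$ of $e^{\xi\zeta}\theta(u-\xi v)$, where $v$ is
the tangent vector just mentioned. Up to normalization, this is the Baker--Akhiezer
function of A.~Its and V.~Matveev \cite{IM}. The first formula of Lemma~\ref{var} is
Rauch's \cite{R}, and differentiating $\det\cA$ is a traditional step in variational
proofs of the Thomae formula (see \cite{N}). Our contribution is the use of (\ref{pair}),
with the pole placed at each branch point in turn, to obtain $\Psi$, $A_j$ and $H_j$ from
one calculation.

\section{The Schlesinger Equations and Their Hamiltonians}

To fix the branches, suppose first that $\la_1<\dots<\la_{2g+2}$ are real, and let
$\Omega$ be the upper half-plane. A multivalued function is specified by its branch in
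$\Omega$, and its values at $\infty$ and $\la_k$ are limits from $\Omega$. The loop
$\gamma_k$ approaches $\la_k$ within $\Omega$, encircles it counterclockwise and returns.
We write $T_k$ for continuation along $\gamma_k$. For other positions of the points,
$\Omega$ and all contours are deformed continuously along with them. Reality plays no
further role.

A single-valued holomorphic function on $X$ which is $O(|\la-\la_k|^{-1/2})$ at each
$\la_k$ has removable singularities, so it is constant. Applied to the ratio
$\widetilde\Psi\Psi^{-1}$ of two solutions, this shows that the problem 1)--3) has at most
one solution. The next statement is also standard \cite{JMU}.

\begin{proposition}\label{std}
Let the $M_k$ be fixed. Suppose that near each $\la_j$, with $t=\la-\la_j$, the solution
has the form
\begin{equation}\label{loc}
\Psi=G_j\,(I+E_jt+\dots)\,t^{\sigma_3/4}\,C_j,\qquad\sigma_3={\rm diag}(1,-1),
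\end{equation}
where $C_j$ is constant, and $\Psi$, $G_j$ and the convergent power series in brackets
depend holomorphically on $\la_1,\dots,\la_{2g+2}$. Then the matrices
$A_j=\frac14G_j\sigma_3G_j^{-1}$ solve {\rm(\ref{sch})}, and $H_j=\frac14\tr\sigma_3E_j$.
\end{proposition}

\noindent{\it Proof.}
The functions $\Psi_\la\Psi^{-1}$ and $(\partial_j\Psi)\Psi^{-1}$ are single-valued and
vanish at infinity. Their principal parts are given by (\ref{loc}), so
\[
\Psi_\la\Psi^{-1}=\sum_k\frac{A_k}{\la-\la_k},\qquad
(\partial_j\Psi)\Psi^{-1}=-\frac{A_j}{\la-\la_j}.
\]
Cross-differentiating and taking residues gives (\ref{sch}). The constant term of the
first identity at $\la_j$ reads
\[
G_j\bigl(E_j+\tfrac14[E_j,\sigma_3]\bigr)G_j^{-1}=\sum_{k\ne j}\frac{A_k}{\la_j-\la_k}.
\]
Multiply by $A_j$ and take the trace.
\eop

\section{Solution of the Inverse Monodromy Problem}

Let $\cL$ be the curve $w^2=\prod_k(\la-\la_k)$. A branch of $w$ in $\Omega$ fixes its
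first sheet. Let $\ell_k$ be the lift, starting on that sheet, of $\gamma_k$ followed by
$\gamma_1$. This cycle runs from $\la_1$ to $\la_k$ on the first sheet and back on the
second. We use the usual canonical basis of cycles, as in \cite{KK}: $a_r$ surrounds the
cut $[\la_{2r+1},\la_{2r+2}]$, $b_r$ joins $[\la_1,\la_2]$ to this cut, and
\begin{equation}\label{cycles}
\ell_1=0,\quad\ell_2=\sum_{l=1}^ga_l,\quad
\ell_{2r+1}=b_r+\sum_{l\ge r}a_l,\quad\ell_{2r+2}=b_r+\sum_{l>r}a_l .
\end{equation}
Write $\ell=(\n,\n')$ for the cycle $\sum_r(n_ra_r+n'_rb_r)$, and put
$\ell_k=(\n_k,\n_k')$. Then
\begin{equation}\label{parity}
\langle\n_k-\n_j,\n'_k-\n'_j\rangle\equiv j+k+1\pmod 2,\qquad j\ne k .
\end{equation}
Indeed, (\ref{cycles}) shows that $\n_1=\n_1'=0$, that $\langle\n_k,\n'_k\rangle\equiv k$
for $k\ge2$, and that $\langle\n_j,\n'_k\rangle=1$, $\langle\n_k,\n'_j\rangle=0$ for
$2\le j<k$.

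Put $\cA_{rl}=\oint_{a_l}\la^{r-1}d\la/w$ for $r,l=1,\dots,g$. Let $dU_r$ be the
holomorphic differentials with $\oint_{a_l}dU_r=\delta_{rl}$, and let
$\B_{rl}=\oint_{b_l}dU_r$. We use three standard consequences of the Riemann bilinear
relations \cite[Chapter~III]{FK}. The matrix $\cA$ is invertible. The matrix $\B$ is
symmetric with positive definite imaginary part. A meromorphic differential $\eta$ with
zero residues and zero $a$-periods satisfies
\begin{equation}\label{bil}
\oint_{b_r}\eta=2\pi i\sum{\rm Res}\,(U_r\,\eta).
\end{equation}

For constant vectors $\pb,\qb\in\C^g$ let
\begin{equation}\label{theta}
\theta(\z)=\Theta[\pb,\qb](\z|\B)=\sum_{\nu\in\mathbb{Z}^g+\pb}
e^{\pi i\langle\B\nu,\nu\rangle+2\pi i\langle\z+\qb,\nu\rangle}.
\end{equation}
For $\ell=(\n,\n')$ put
$\chi(\ell)=e^{2\pi i(\langle\pb,\n\rangle-\langle\qb,\n'\rangle)}$. A shift of the
summation index gives
\begin{equation}\label{per}
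\theta(\z+\n+\B\n')=\chi(\ell)\,
e^{-\pi i\langle\B\n',\n'\rangle-2\pi i\langle\z,\n'\rangle}\,\theta(\z).
\end{equation}
We parametrize the monodromy by $m_k=i\mu_k$, where $\mu_k=(-1)^{k+1}/\chi(\ell_k)$.
Explicitly,
\begin{equation}\label{m}
\begin{aligned}
m_1&=i,&m_2&=-i\,e^{-2\pi i(p_1+\dots+p_g)},\\
m_{2r+1}&=i\,e^{2\pi i(q_r-p_r-\dots-p_g)},\quad&
m_{2r+2}&=-i\,e^{2\pi i(q_r-p_{r+1}-\dots-p_g)}.
\end{aligned}
\end{equation}
Every set (\ref{M}) takes this form after a diagonal conjugation making $m_1=i$, because
$m_3,\dots,m_{2g+2}$ in (\ref{m}) are arbitrary nonzero numbers and $m_2$ is determined by
the cyclic relation.

Now fix $j$. The objects $x,s,R,u,v,\zeta,\kappa,D$ introduced below depend on $j$. In the
local parameter $x=\sqrt{\la-\la_j}$ we have
\[
w=w_0\,x\,\bigl(1+\tfrac12sx^2+O(x^4)\bigr),\qquad w_0\ne0,\qquad
s=\sum_{k\ne j}\frac1{\la_j-\la_k}.
\]
Since $\cA$ is invertible, there is a unique polynomial $R$ of degree less than $g$ for
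which
\begin{equation}\label{zeta}
d\zeta=-\frac{w_0}2\Bigl(\frac1{\la-\la_j}-R(\la)\Bigr)\frac{d\la}w
\end{equation}
has zero $a$-periods. The only pole of this differential is at $\la_j$, and it has no
residue. Let $u$ and $\zeta$ be the primitives of $dU=(dU_1,\dots,dU_g)$ and $d\zeta$ that
are odd in $x$. Then, with some $v\in\C^g$,
\begin{equation}\label{uz}
u=vx+O(x^3),\qquad\zeta=x^{-1}+\kappa x+O(x^3),\qquad\kappa=R(\la_j)+\tfrac12s .
\end{equation}
By (\ref{bil}), $\oint_{b_r}d\zeta=-2\pi iv_r$. So the period of $Z=(u,\zeta)\in\C^{g+1}$
over $\ell=(\n,\n')$ is
\[
\Pi(\ell)=\bigl(\n+\B\n',\,-2\pi i\langle v,\n'\rangle\bigr).
\]
Put $D=\sum_rv_r\,\partial/\partial z_r$, and define a column $F$ and a $2\times2$ matrix
$\Phi_j$ by
\begin{equation}\label{Phi}
F(\z,y)=\begin{pmatrix}\theta(\z)\\ y\,\theta(\z)-D\theta(\z)\end{pmatrix},\qquad
\Phi_j(\la)=\bigl(F(Z),\ \mu_jF(-Z)\bigr).
\end{equation}
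When $D$ is applied to (\ref{per}), the exponential produces an extra term. In $F$ this
term is cancelled by the shift of $y$. Thus $F$ obeys the same law as $\theta$:
\begin{equation}\label{perF}
F\bigl((\z,y)+\Pi(\ell)\bigr)=\chi(\ell)\,
e^{-\pi i\langle\B\n',\n'\rangle-2\pi i\langle\z,\n'\rangle}\,F(\z,y).
\end{equation}

\begin{theorem}\label{RH}
Let $\theta(0)\ne0$. Then for every $j$ the function
\begin{equation}\label{Psi}
\Psi(\la)=\sqrt{\frac{\det\Phi_j(\infty)}{\det\Phi_j(\la)}}\;
\Phi_j(\infty)^{-1}\Phi_j(\la)
\end{equation}
solves the problem {\rm1)--3)} with monodromy {\rm(\ref{m})}. In particular, it does not
depend on $j$. The corresponding solution of {\rm(\ref{sch})} and its Hamiltonians are
\begin{equation}\label{AH}
A_j=\frac14\,\Phi_j(\infty)^{-1}\sigma_3\,\Phi_j(\infty),\qquad
H_j=\frac14\Bigl(\frac{D^2\theta(0)}{\theta(0)}-\kappa\Bigr).
\end{equation}
\end{theorem}

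\noindent{\it Proof.} {\it Expansion at $\la_j$.}
Write $\theta_k=D^k\theta(0)$. By (\ref{uz}),
\[
F(Z)=\begin{pmatrix}\theta_0+\theta_1x+\frac12\theta_2x^2+O(x^3)\\[2pt]
\theta_0x^{-1}+(\kappa\theta_0-\frac12\theta_2)\,x+O(x^2)\end{pmatrix},
\]
and $F(-Z)$ is obtained by changing the sign of $x$. Separating the even and odd parts, we
get, with $t=x^2$,
\begin{equation}\label{exp}
\Phi_j=\theta_0\,(I+Et+\dots)\begin{pmatrix}1&0\\0&x^{-1}\end{pmatrix}C_j,\qquad
C_j=\begin{pmatrix}1&\mu_j\\1&-\mu_j\end{pmatrix},
\end{equation}
where the bracket is a power series in $t$ and
\begin{equation}\label{E}
E_{11}=\frac{\theta_2}{2\theta_0},\qquad E_{22}=\kappa-\frac{\theta_2}{2\theta_0}.
\end{equation}

{\it Continuation around $\la_k$.}
Since $T_k$ changes the sign of $dZ$, we have $T_kZ=\Pi_k-Z$ with a constant $\Pi_k$.
Continuing along $\gamma_k$ and then along $\gamma_1$ gives $\Pi_k-\Pi_1=\Pi(\ell_k)$.
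Also $\Pi_j=0$, because $Z$ is odd in $x$. Hence $\Pi_k=\Pi(\ell)$, where
$\ell=\ell_k-\ell_j=(\n,\n')$. By (\ref{perF}),
\[
T_kF(\pm Z)=\chi(\ell)^{\pm1}\,
e^{-\pi i\langle\B\n',\n'\rangle+2\pi i\langle u,\n'\rangle}\,F(\mp Z).
\]
Since $\chi(\ell)=(-1)^{j+k}\mu_j/\mu_k$, this says that
\begin{equation}\label{mon}
T_k\Phi_j=\rho_k\,\Phi_jM_k,\qquad
\rho_k=i\,(-1)^{j+k+1}e^{\pi i\langle2u-\B\n',\n'\rangle}.
\end{equation}
At $\la_k$ we have $u=T_ku$, that is, $2u=\n+\B\n'$. So (\ref{parity}) gives
\begin{equation}\label{rho}
\rho_k(\la_k)=i\quad(k\ne j),\qquad\rho_j=-i .
\end{equation}

{\it Zeros of the determinant.}
Regard $\Delta=\det\Phi_j$ as a multivalued meromorphic function on $\cL$. Its only pole
is at $\la_j$, and by (\ref{exp}) this pole is simple. By (\ref{perF}), $\Delta$ is
unchanged along $a_r$ and is multiplied by $e^{-2\pi i\B_{rr}-4\pi iu_r}$ along $b_r$.
Integrating $d\ln\Delta$ around a fundamental polygon, we find that the number of zeros
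minus the number of poles is
\[
\frac1{2\pi i}\sum_{r=1}^g\oint_{a_r}4\pi i\,dU_r=2g .
\]
Thus $\Delta$ has $2g+1$ zeros. For $k\ne j$ we have $T_k\Delta=\rho_k^2\Delta$ and
$\rho_k^2(\la_k)=-1$, so $\Delta(\la_k)=0$. These $2g+1$ zeros are therefore simple, and
there are no others.

{\it Conclusion.}
It follows that (\ref{Psi}) is holomorphic on the universal covering of $X$, has
determinant $1$, and satisfies 1). At $\la_k$ with $k\ne j$, the matrix $\Phi_j$ is
bounded and $\sqrt\Delta\sim{\rm const}\,(\la-\la_k)^{1/4}$. At $\la_j$ we have
$\Phi_j=O(|t|^{-1/2})$ and $\sqrt\Delta\sim{\rm const}\,t^{-1/4}$. This gives 3).

By (\ref{mon}), $T_k\sqrt\Delta/\sqrt\Delta=\pm\rho_k$. The same asymptotics show that as
$\la\to\la_k$ this ratio tends to $i$ if $k\ne j$, and to $-i$ if $k=j$. By (\ref{rho})
the sign is $+$. Hence $T_k\Psi=\Psi M_k$, which is 2).

By uniqueness $\Psi$ is the same for all $j$, so (\ref{exp}) describes it at every
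singular point. Dividing (\ref{exp}) by $\sqrt\Delta$, we obtain (\ref{loc}) with $G_j$ a
scalar multiple of $\Phi_j(\infty)^{-1}$ and $E_j=E-\frac12(\tr E)I$. All the ingredients
depend holomorphically on the branch points. Proposition~\ref{std} and (\ref{E}) now give
(\ref{AH}).
\eop

\begin{remark}\rm
The condition $\theta(0)\ne0$ is implicit in \cite{KK}, where $\theta(0)$ occurs in the
denominators of the solution, and it is explicit in \cite{K1}. We impose no other
restriction on $\pb$ and $\qb$. For odd $g$ the numbers (\ref{m}) are those printed in the
arXiv version of \cite{KK}. For even $g$ the numbers $m_2,\dots,m_{2g+2}$ are printed
there with the opposite sign. This is a misprint, since it would give
$M_{2g+2}\cdots M_1=-I$.
\end{remark}

\section{The Tau Function}

\begin{theorem}\label{main}
Let $g\ge1$ and $\pb,\qb\in\C^g$. The solution of the Schlesinger system with monodromy
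{\rm(\ref{m})}, defined where $\Theta[\pb,\qb](0|\B)\ne0$, has the $\tau$-function
\[
\tau=\Theta[\pb,\qb](0|\B)\,(\det\cA)^{-1/2}\prod_{j<k}(\la_j-\la_k)^{-1/8}.
\]
\end{theorem}

Fix $j$ and keep the notation of Section~3. To integrate (\ref{AH}) we need the
derivatives of the periods.

\begin{lemma}\label{var}
We have $\partial_j\B_{rl}=\pi i\,v_rv_l$ and $\partial_j\ln\det\cA=\frac12R(\la_j)$.
\end{lemma}

\noindent{\it Proof.}
We differentiate under the integral sign, keeping the contours fixed in the $\la$-plane.
Write $dU_r=P_r(\la)\,d\la/w$ with $\deg P_r<g$. Then $v_r=2P_r(\la_j)/w_0$ and
\[
\partial_j\,dU_r=\Bigl(\partial_jP_r+\frac{P_r}{2(\la-\la_j)}\Bigr)\frac{d\la}w .
\]
By (\ref{zeta}), the differential $\partial_j\,dU_r+\frac12v_r\,d\zeta$ is holomorphic.
Its $a$-periods vanish, so it is zero. Integrating it over $b_l$ gives the first formula.

Let $\alpha_k$ be the row of $a$-periods of $(\la-\la_j)^kd\la/w$. The passage from the
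powers of $\la$ to those of $\la-\la_j$ is unitriangular, so $\det\cA$ equals the
determinant with rows $\alpha_0,\dots,\alpha_{g-1}$. Since
$\partial_j\alpha_k=(\frac12-k)\alpha_{k-1}$, only the first row contributes to the
derivative of this determinant, and its derivative is $\frac12\alpha_{-1}$. By the
definition of $R$, the row $\alpha_{-1}$ equals $R(\la_j)\alpha_0$ plus a combination of
$\alpha_1,\dots,\alpha_{g-1}$. This gives the second formula.
\eop

\noindent{\it Proof of Theorem~\ref{main}.}
By the lemma, $\partial_j$ multiplies the term of (\ref{theta}) with index $\nu$ by
$(\pi i)^2\langle v,\nu\rangle^2$. The operator $D^2$ multiplies the same term by
$(2\pi i)^2\langle v,\nu\rangle^2$. Hence $D^2\theta(0)=4\,\partial_j\theta(0)$. The lemma
and (\ref{uz}) also give $\kappa=2\,\partial_j\ln\det\cA+\frac12s$. Substituting in
(\ref{AH}), we find
\[
H_j=\partial_j\ln\theta(0)-\frac12\,\partial_j\ln\det\cA
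-\frac18\sum_{k\ne j}\frac1{\la_j-\la_k}.
\]
This holds for every $j$, so the theorem follows from (\ref{H}).
\eop

\begin{remark}\rm
The last step of the proof in \cite{K1} can now be reversed. Let $[\pb,\qb]$ be
half-integer with $\theta(0)\ne0$. Then $\mu_k=\pm1$ and $M_k=i\mu_k\sigma_1$, where
$\sigma_1=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. By uniqueness $\Psi$
commutes with $\sigma_1$. Hence $A_k=\frac14\mu_k\sigma_1$ and
$\tau=\prod_{j<k}(\la_j-\la_k)^{\mu_j\mu_k/8}$. Theorem~\ref{main} then yields the Thomae
formula up to its constant factor:
\[
\Theta[\pb,\qb](0|\B)^4={\rm const}\cdot(\det\cA)^2
\prod_{j<k,\ \mu_j=\mu_k}(\la_j-\la_k).
\]
\end{remark}

\appendix
\section{Comparison with the Formulas of Kitaev and Korotkin}

In \cite{KK} the solution is obtained by the normalization (\ref{Psi}) from a different
matrix $\Phi$. Its two rows are $(\varphi(U),\varphi(-U))$, where $U=\int_{\la_1}dU$ and
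\[
\varphi(\z)=\theta(\z+U(Q))\,\theta_S(\z-U(Q)),
\]
for two choices of $Q\in\cL$. Here $\theta_S$ is the theta function with the odd
half-integer characteristic attached to a set $S$ of $g-1$ branch points. To compare the
two constructions we need the classical description of the zeros of $\theta_S$, a case of
the Riemann vanishing theorem \cite[Chapters~I, II]{Fay}. The function
$P\mapsto\theta_S(U(P)-U(Q))$ vanishes on $S$, and for $Q\notin S$ its divisor is exactly
$S+Q$.

Choose $\la_j\notin S$ and put $\omega=U(\la_j)=\frac12(\n_j+\B\n_j')$, so that
$U=u+\omega$. By (\ref{per}), applied to $\theta$ and to $\theta_S$, the function
\[
f(\z)=e^{2\pi i\langle\z,\n_j'\rangle}\,\varphi(\z+\omega)/\theta_S(\z)
\]
obeys the same law (\ref{per}) as $\theta$. Hence the row $Y=(f(u),\mu_jf(-u))$ satisfies
$T_kY=\rho_kYM_k$, and $Y\Phi_j^{-1}$ is single-valued.

On $\cL$ the function $f(u)$ is holomorphic except for at most a simple pole at $\la_j$,
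where $\Phi_j^{-1}$ is bounded by (\ref{exp}). So $Y\Phi_j^{-1}$ is
$O(|\la-\la_k|^{-1/2})$ at every $\la_k$, and is therefore constant. On the other hand,
applying (\ref{per}) to $\varphi(-u+\omega)=\varphi(-U+2\omega)$ and using
$\mu_j\chi(\ell_j)=\pm1$, we get
\[
Y=\frac{e^{2\pi i\langle u,\n_j'\rangle}}{\theta_S(u)}\,
\bigl(\varphi(U),\ \pm\varphi(-U)\bigr),
\]
with a sign independent of $Q$.

Thus $\Phi$ differs from $\Phi_j\,{\rm diag}(1,\pm1)$ by a scalar function and a left
factor independent of $\la$. After normalization it becomes $\Psi$ or
$\sigma_3\Psi\sigma_3$. Conjugation by $\sigma_3$ does not change the Hamiltonians
(\ref{H}), so Theorem~\ref{main} gives the $\tau$-function of the solution constructed in
\cite{KK}.

\end{document}
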